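\documentclass[12pt,letterpaper]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[linktocpage=true]{hyperref}

\DeclareMathOperator{\arccot}{arccot}
\def\Z{\mathbf{Z}}
\def\R{\mathbf{R}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\half{\tfrac12}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The equation $\kappa(t)=n$]
{A short proof of the equation $\kappa(t)=n$ for the critical zeros of the zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arias de Reyna and van de Lune defined a real analytic function $\kappa(t)$ from
the phase of $\zeta'(\frac12+it)$, and proved that the only solution of
$\kappa(t)=n$ is the ordinate of the $n$-th distinct zero of $\zeta(s)$ on the
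critical line. We derive their theorem from one fact: all real poles of
$Z'(t)/(\vartheta'(t)Z(t))$ are simple and have positive residue. The proof treats
zeros of all multiplicities alike. It needs neither the Riemann hypothesis nor
any numerical evaluation of $\zeta(s)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

Put $h(s)=\pi^{-s/2}\Gamma(s/2)$, and let $\vartheta(t)$ be the continuous argument
of $h(\half+it)$ with $\vartheta(0)=0$. By the functional equation, Hardy's function
$Z(t)=e^{i\vartheta(t)}\zeta(\half+it)$ is real and even. The function $\vartheta$
is odd, and both are real analytic. Arias de Reyna and van de Lune \cite{AL}
study a third real analytic function, determined by
\begin{equation}\label{E:def}
e^{2\pi i\kappa(t)}=-e^{-2i\vartheta(t)}\frac{\zeta'(\frac12-it)}{\zeta'(\frac12+it)},
\qquad \kappa(0)=-\half.
\end{equation}
Let $\xi_1<\xi_2<\cdots$ be the distinct positive zeros of $Z$. There are infinitely
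many, by Hardy's theorem \cite[Chapter 10]{T}. The main theorem of \cite{AL} states,
unconditionally, that $\xi_n$ is the only real solution of $\kappa(t)=n$.

Their proof builds $\kappa$ as a logarithm, after showing that the zeros of $\zeta'$
on the line are zeros of $\zeta$. It then identifies $-\pi\kappa$ with a phase of
$Z'-i\vartheta'Z$, and finds a starting value at the minimum $a_\vartheta$ of
$\vartheta$ on $(0,\infty)$ from numerical information about $Z$ and $Z'$. Finally it
runs an induction, expanding an arc cosine at both ends of $(\xi_n,\xi_{n+1})$ for each
sign of $Z$.

We go in the opposite direction. We \emph{define}
\begin{equation}\label{E:formula}
\kappa(t)=n+\frac1\pi\arccot q(t)\quad (\xi_n<t<\xi_{n+1}),
\qquad\text{where}\quad q(t)=\frac{Z'(t)}{\vartheta'(t)Z(t)}
\end{equation}
and $\arccot$ takes its values in $(0,\pi)$. The pieces fit together because
the poles of $q$ are simple with positive residue, and \eqref{E:def} is then a
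one-line check. The sign of $Z$ cancels in $q$, a multiplicity only scales a
residue, and $\pm a_\vartheta$ are just two more poles. So no induction and no
division into cases is needed.

The angle in \eqref{E:formula} is not new. It is a Pr\"ufer angle \cite{P}, and
counting distinct zeros by the jumps of $f'/f$ is the classical idea of the Cauchy
index; see Hungerb\"uhler and Wasem \cite{HW} for a version for smooth functions.
Formula \eqref{E:formula} is a sign-free form of the arc cosine formula in
\cite[Section 4]{AL}. Recently Stahura \cite{Sta} has counted critical zeros with
$\frac1\pi\arg(Z-iZ'/\vartheta')+\frac32$, which for $t>a_\vartheta$ equals
$\kappa(t)$ up to an additive constant. The same angle appears, as the argument of
$h(s)\zeta'(s)$, in Levinson \cite[(1.6)]{L} and Zhang \cite{Zh}. Building on Zhang's
work, Ge \cite{G} showed under the Riemann hypothesis (RH) that it changes by exactly
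$\pi$ between consecutive large zeros, using the Hadamard product of $\zeta'$.
Stopple \cite{Sto}, also under the RH, removed the restriction to large zeros.
The contribution of this note is to obtain the whole theorem, including the existence
of $\kappa$ and its normalization at $t=0$, from one statement about residues, and to
prove that statement by hand.

In Section \ref{S:theta} we show that $5<a_\vartheta<7$, and in Section \ref{S:Z} that
$Z'/Z>0$ on $[5,7]$. These estimates replace the computed values used in \cite{AL}.
Section \ref{S:kappa} contains the proof of the theorem. The one numerical fact about
the zeros that we quote is that there are none up to height $12$, and
Section \ref{S:first} proves this too. The expansion of $\kappa'(t)$ over the zeros of
$\zeta'(s)$ is a separate result of \cite{AL}, which we neither use nor reprove.

\section{The function $\vartheta(t)$.}\label{S:theta}

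For $s=\half+it$ put $H(t)=h'(s)/h(s)$. Then
\[
\vartheta'(t)=\Re H(t),\qquad \frac{d}{dt}\log|h(s)|=-\Im H(t),
\]
and Euler's limit formula for $\Gamma$ gives
\begin{equation}\label{E:H}
H(t)=\lim_{N\to\infty}\Bigl(\frac12\log\frac N\pi-\sum_{k=0}^N\frac1{s+2k}\Bigr).
\end{equation}
We need Stirling's approximation with an explicit error.

\begin{lemma}\label{L:stirling}
For $t>0$ we have, with the principal logarithm,
\[
\Bigl|H(t)-\frac12\log\frac{-\frac12+it}{2\pi}\Bigr|\le\frac1{t^2}.
\]
\end{lemma}

\begin{proof}
Apply the midpoint rule
\[
\frac12\int_{-1}^1f(x)\,dx-f(0)=\frac14\int_{-1}^1(1-|x|)^2f''(x)\,dx
\]
to each $f(x)=1/(s+2k+x)$. The sum in \eqref{E:H} then differs from
$\frac12\log(s+2N+1)-\frac12\log(s-1)$ by at most
$\frac12\int_{\R}(x^2+t^2)^{-3/2}\,dx=t^{-2}$. Now let $N\to\infty$.
\end{proof}

\begin{corollary}\label{C:theta}
The function $\vartheta'$ has exactly one zero $a_\vartheta$ in $[0,\infty)$. We have
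$5<a_\vartheta<7$, $\vartheta''(a_\vartheta)>0$, and $\vartheta'(t)>0$ for
$t>a_\vartheta$. Moreover $\Im H(t)>\pi/4$ for $t\ge5$.
\end{corollary}

\begin{proof}
Differentiating the real part of \eqref{E:H} gives the known formula
\[
\vartheta''(t)=\sum_{k=0}^\infty\frac{(4k+1)t}{|s+2k|^4}>0\qquad(t>0).
\]
By the Lemma, $\vartheta'(5)<\frac12\log\frac{5.1}{2\pi}+\frac1{25}<0$ and
$\vartheta'(7)>\frac12\log\frac7{2\pi}-\frac1{49}>0$. Also
$\Im H(t)\ge\frac\pi4+\frac12\arctan\frac1{2t}-\frac1{t^2}$, and
$\frac12\arctan\frac1{2t}>\frac1{5t}\ge\frac1{t^2}$ for $t\ge5$.
\end{proof}

\section{The function $Z(t)$ near $a_\vartheta$.}\label{S:Z}

Let $\rho=\beta+i\gamma$ run over the zeros of $\zeta(s)$ with $\gamma>0$, repeated
according to multiplicity, so that $0\le\beta\le1$. We use three classical facts.

\smallskip
\noindent(i) Hadamard's product \cite[Chapter 2]{E}, with $\rho$ and $1-\rho$ paired:
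for all complex $s$,
\begin{equation}\label{E:product}
\Phi(s):=s(s-1)h(s)\zeta(s)=\prod_\rho\Bigl(1+\frac{s(s-1)}{\rho(1-\rho)}\Bigr).
\end{equation}

\noindent(ii) The value of $-\Phi'(0)$ \cite[Chapter 12]{D}, where $C$ is Euler's constant:
\begin{equation}\label{E:sum}
\sum_\rho\frac1{\rho(1-\rho)}=1+\frac C2-\frac12\log4\pi=0.02309\ldots
\end{equation}

\noindent(iii) Every $\gamma$ exceeds $12$. (The least is $14.13\ldots$
\cite[Chapter 6]{E}. See also Section \ref{S:first}.)

\smallskip
The real part of a term of \eqref{E:sum} is
$\beta/|\rho|^2+(1-\beta)/|1-\rho|^2\ge1/(1+\gamma^2)$. Hence
\begin{equation}\label{E:bound}
\sum_\rho\frac1{1+\gamma^2}<0.0231.
\end{equation}
We now expand $Z'/Z$ over the zeros, as in \cite[Section 8.3]{E}.

\begin{proposition}\label{P:Z}
For $5\le t\le7$ we have $Z'(t)/Z(t)>0$.
\end{proposition}

\begin{proof}
Let $s=\half+it$. By (iii), $Z(t)\ne0$ and $(1+\gamma^2)/(\gamma^2-t^2)\le145/95$.
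So \eqref{E:product} and \eqref{E:bound} give
\[
\Bigl|\frac{\Phi'(s)}{\Phi(s)}\Bigr|
=\Bigl|\sum_\rho\frac{2s-1}{(s-\rho)(s-1+\rho)}\Bigr|
\le\sum_\rho\frac{2t}{(\gamma-t)(\gamma+t)}
\le2t\cdot\frac{145}{95}\cdot0.0231<0.071\,t.
\]
Take the logarithmic derivative of $|Z(t)|=|\Phi(s)|/\bigl((t^2+\frac14)|h(s)|\bigr)$.
By Corollary \ref{C:theta},
\[
\frac{Z'(t)}{Z(t)}=\Im H(t)-\frac{2t}{t^2+\frac14}-\Im\frac{\Phi'(s)}{\Phi(s)}
>\frac\pi4-\Bigl(\frac2t+0.071\,t\Bigr).
\]
The function in parentheses is convex, and at $t=5$ and $t=7$ it is less than
$0.783<\pi/4$.
\end{proof}

\section{The function $\kappa(t)$.}\label{S:kappa}

As in \cite{AL}, put $\xi_0=a_\vartheta$ and $\xi_{-n-1}=-\xi_n$ for $n\ge0$.
Since $a_\vartheta<7$ and $Z$ does not vanish on $[-12,12]$, the sequence
$(\xi_n)_{n\in\Z}$ lists the real zeros of $\vartheta'Z$ in increasing order.

\begin{proposition}\label{P:poles}
The real poles of $q=Z'/(\vartheta'Z)$ are the points $\xi_n$, $n\in\Z$. Each of them
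is simple and has positive residue.
\end{proposition}

\begin{proof}
There can be no other real poles. If $n\ge1$ and $Z$ vanishes to order $\omega$ at
$\xi_n$, then $q$ has a simple pole there with residue $\omega/\vartheta'(\xi_n)$. At
$\xi_0$ it has a simple pole with residue $Z'(\xi_0)/(Z(\xi_0)\vartheta''(\xi_0))$.
These numbers are positive by Corollary \ref{C:theta} and Proposition \ref{P:Z}.
Since $q$ is odd, its poles at $\xi_n$ and $-\xi_n$ have the same order and residue.
\end{proof}

\begin{theorem}[Arias de Reyna and van de Lune]\label{T:main}
There is exactly one continuous function $\kappa\colon\R\to\R$ satisfying
\eqref{E:def}, the quotient being extended by continuity where $\zeta'$ vanishes.
It is real analytic. For every integer $n$, the only real solution of $\kappa(t)=n$
is $t=\xi_n$.
\end{theorem}

\begin{proof}
Define $\kappa$ by \eqref{E:formula} and $\kappa(\xi_n)=n$, for all $n\in\Z$. Then
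$n<\kappa(t)<n+1$ on $(\xi_n,\xi_{n+1})$, so $\kappa$ takes the value $n$ only at $\xi_n$.

By Proposition \ref{P:poles}, $q$ is negative just to the left of $\xi_n$ and positive
just to the right. Now $\arccot x$ equals $\pi+\arctan(1/x)$ for $x<0$ and
$\arctan(1/x)$ for $x>0$. Hence, on a full neighborhood of $\xi_n$,
\begin{equation}\label{E:local}
\kappa(t)=n+\frac1\pi\arctan\frac1{q(t)},
\end{equation}
where $1/q$ is analytic and vanishes at $\xi_n$. Thus $\kappa$ is real analytic on $\R$.

Since $\xi_{-1}<0<\xi_0$ and $q(0)=0$, we have $\kappa(0)=-1+\half=-\half$.
Differentiating $\zeta(\half+it)=e^{-i\vartheta}Z$ gives, away from the $\xi_n$,
\begin{equation}\label{E:zetaprime}
e^{i\vartheta}\zeta'(\half+it)=-\vartheta'Z-iZ'=-i\vartheta'Z\cdot(q-i)\ne0.
\end{equation}
Dividing the conjugate of this identity by the identity itself, we obtain
\[
-e^{-2i\vartheta}\frac{\zeta'(\frac12-it)}{\zeta'(\frac12+it)}
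=\frac{q+i}{q-i}=e^{2i\arccot q}=e^{2\pi i\kappa},
\]
and this extends to the $\xi_n$ by continuity. So $\kappa$ satisfies \eqref{E:def}.
The difference of two continuous solutions is integer valued and vanishes at $0$,
so it is zero.
\end{proof}

The following results of \cite{AL} can now be read off.

\begin{corollary}
\leavevmode
\begin{itemize}
\item[(a)] If all non-trivial zeros of $\zeta(s)$ are simple and lie on the critical
line, then the $n$-th positive ordinate $\gamma_n$ is the only solution of $\kappa(t)=n$.
\item[(b)] For $t\ge a_\vartheta$, the number of distinct zeros of $Z$ in $(0,t]$ is
$\lfloor\kappa(t)\rfloor$.
\item[(c)] The points where $\kappa(t)\in\half+\Z$ are those where $Z'(t)=0\ne Z(t)$.
\item[(d)] If $n\ge1$ and $\half+i\xi_n$ is a zero of order $\omega$, then
$\kappa'(\xi_n)=\vartheta'(\xi_n)/(\pi\omega)$.
\end{itemize}
\end{corollary}

\begin{proof}
In (a) we have $\gamma_n=\xi_n$. Parts (b) and (c) follow from \eqref{E:formula};
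for (c) note that $Z'(\pm a_\vartheta)\ne0$ by Proposition \ref{P:Z}. For (d),
differentiate \eqref{E:local}.
\end{proof}

\begin{remark}
In \cite{AL} the function $e^{2\pi i\kappa(t)}$ is also written as
$1+2\vartheta'(t)\zeta(\half+it)/\zeta'(\half+it)$. By \eqref{E:zetaprime} this
equals $1+2i/(q-i)=(q+i)/(q-i)$, so the two definitions agree.
\end{remark}

\section{A lower bound for the first zero.}\label{S:first}

To make the proof independent of tables of zeros, we deduce (iii) from (i), (ii) and
$\zeta(2)=\pi^2/6$. The argument is a variant of the Euler--Rayleigh method of
bounding a smallest zero by a power sum.

\begin{proposition}
Every $\gamma$ exceeds $12$.
\end{proposition}

\begin{proof}
By \eqref{E:bound}, which depends only on (ii), we have $\gamma>6$. Put
\[
w=\frac2{\rho(1-\rho)}=\frac{2}{\gamma^2+\beta(1-\beta)+i\gamma(1-2\beta)}.
\]
Then $2/(1+\gamma^2)\le|w|<\frac1{18}$ and $|\arg w|<\frac16$, so that
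$\Re (w^2)\ge|w|^2\cos\frac13\ge\frac{17}{18}|w|^2$. The power series of the logarithm gives
\[
\Re\bigl(w-\log(1+w)\bigr)\ge\frac{17}{36}|w|^2-\frac{|w|^3}{3(1-|w|)}
\ge\Bigl(\frac{17}{36}-\frac1{51}\Bigr)|w|^2>\frac{1.8}{(1+\gamma^2)^2}.
\]
By \eqref{E:product}, $\prod_\rho(1+w)=\Phi(2)=\pi/3$. Summing over $\rho$ and using
\eqref{E:sum}, we find
\[
\sum_\rho\frac{1.8}{(1+\gamma^2)^2}\le2+C-\log\frac{4\pi^2}3
=2.577215\ldots-2.577141\ldots<8\cdot10^{-5}.
\]
A zero with $\gamma\le12$ would alone contribute at least $1.8/145^2>8\cdot10^{-5}$.
\end{proof}

\end{document}
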